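\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}

\title{Exact Gromov--Wasserstein matching on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Gromov--Wasserstein distance compares two weighted point sets by looking for a coupling that distorts their pairwise distances as little as possible. On the real line, with squared distances, it was once claimed to be computable by sorting. That claim was refuted, and to our knowledge no exact polynomial-time algorithm has been found since. This paper gives one. The problem reduces to a transportation problem with one real parameter. We first show that every tie in this problem at a nonzero parameter is witnessed by a cycle from an explicit family of polynomial size. We then enumerate the cells that these cycles cut out of the parameter line, which gives a strongly polynomial algorithm for arbitrary weights. We finally consider $n$ equally weighted points on each side. Here we prove that $O(n^2)$ cells suffice, that this order is tight, and that the problem can be solved in $O(n^5)$ time.
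\end{abstract}

\section{Introduction}

Data sets often come without a common coordinate system. Two scans of a shape may be taken in different poses, and two embeddings of a vocabulary may live in unrelated spaces. In such cases one can compare distances within each set, but distances between the sets have no meaning.

The Gromov--Wasserstein (GW) distance \cite{Mem11} is a standard tool for this situation. It asks for a \textit{coupling} of the two sets under which pairs of points at a given distance are sent to pairs at nearly the same distance. The objective is a nonconvex quadratic function of the coupling, and it is usually minimized by local search. We ask when the global minimum can be computed efficiently.

The real line is the first case to consider. Ordinary optimal transport on the line is solved by sorting, and this fact underlies the sliced Wasserstein distance, which averages over one-dimensional projections. Vayer et al.~\cite{VFTCC19} introduced a sliced GW distance in the same spirit. It rests on the claim that, for two sets of $n$ equally weighted points on the line and squared distances, either the increasing or the decreasing matching is optimal. Beinert, Heiss, and Steidl \cite{BHS23} showed that this claim is false. Later work described optimal couplings on the line \cite{DLV25,ZGMS24}, but to our knowledge it has remained open whether one can be found in polynomial time, even for equal weights. We answer this question affirmatively for arbitrary weights.

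Our approach comes from Bayesian persuasion. Fujii and Sakaue \cite{FS22} consider a receiver who chooses an independent set of a matroid, with element weights that depend linearly on a low-dimensional belief. Each exchange of two elements defines a hyperplane in the belief space, and the best response is constant on every cell of the resulting arrangement. Visiting the cells therefore lists all relevant actions. An optimal GW coupling on the line is also a best response, to a single real parameter. The obstacle is that two couplings differ by exchanges along cycles, and there are exponentially many cycles. We show that polynomially many of them are enough.

\subsection{Our Results}

We study the GW problem between $n$ and $n'$ weighted points on the line. Throughout, the objective compares \emph{squared} distances, as in \cite{VFTCC19,ZGMS24}. We make no claim about other powers of the distance.

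First, we determine the shape of the cycles that can cause a tie. For a positive parameter, such a cycle exchanges the sorted matching of its points with a cyclic shift of that matching by one place. If the cycle is a shortest one in the support of a best response, then either it has length four, or all but two of its edges lie on one of $O(nn')$ staircases that depend only on the weights.

Next, we turn this description into an algorithm. There are $O((nn')^3)$ candidate cycles, and each one marks at most one point on the parameter line. Solving a transportation problem in every cell between these points gives an optimal GW coupling in strongly polynomial time (Theorem~\ref{thm:main}). In particular, each term of the sliced GW distance can be evaluated exactly.

Finally, we consider $n$ equally weighted points on each side. As the parameter grows through positive values, the number of inversions of the best response strictly decreases at every breakpoint. Hence there are at most $n(n-1)+1$ breakpoints in total, and an optimal matching can be found in $O(n^5)$ time (Theorem~\ref{thm:equal}). We also show that quadratically many breakpoints can occur.

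\subsection{Related Work}

For the hardness of the GW problem on general inputs, see \cite{BGP26} and the references therein. Ryner, Kronqvist, and Karlsson \cite{RKK23} gave a cutting-plane method that converges to a global optimum for low-dimensional point clouds. It does not come with a polynomial bound for exact solution.

The closest work to ours is that of Dumont, Lacombe, and Vialard \cite{DLV25} and of Zhang et al.~\cite{ZGMS24}. The reduction to a one-parameter transportation problem is theirs, and we reprove it only for completeness. Dumont et al.\ also use the hyperbola that separates the submodular and supermodular regions of the cost, and they search for the parameter numerically on a grid. Our contribution is a polynomial bound on the number of best responses, which makes the search exact.

The cell enumeration of \cite{FS22} extends that of Xu \cite{Xu20}, and a similar argument appears in convex matroid optimization \cite{Onn03}. It does not carry over to general networks. Parametric shortest path and assignment problems can have $n^{\Omega(\log n)}$ breakpoints \cite{MS01}, and parametric minimum-cost flow problems can have exponentially many \cite{Car83}. We therefore have to use the specific form of the cost.

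Our cost is an inner product between points on two parabolas. Gangbo and McCann \cite{GM00} showed that optimal transport between convex curves splits into an orientation-preserving and an orientation-reversing branch, and our structural lemmas can be viewed as discrete relatives of their result. The staircases that we use are shifted monotone couplings, which also appear in transport on the circle \cite{DSS10}. Counting changes of an optimal matching with a rank potential is an idea that Rote \cite{Rot10} used for partial matching under translations. Bhattacharjee, Campbell, and Shome \cite{BCS26} recently treated a different one-parameter problem, the alignment of equally weighted planar point sets under rotation, through a planar convex hull of matchings.

\section{Problem Settings and Preliminaries}\label{sec:pre}

We first define the problem. We then reduce it to a parametric transportation problem and fix terminology for the cycles of that problem.

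\paragraph{Notation.}
For a nonnegative matrix $\pi$, we write $\supp \pi$ for the set of its nonzero positions and $\pi(F)$ for its total mass on a set $F$ of positions. Running times count arithmetic operations and comparisons.

\subsection{Basic Setting}

The input consists of points $x_1<\dots<x_n$ with positive weights $\alpha_1,\dots,\alpha_n$, and points $y_1<\dots<y_{n'}$ with positive weights $\beta_1,\dots,\beta_{n'}$. Each list of weights sums to one. Repeated points can be merged without changing the problem. A \textit{coupling} is a nonnegative $n\times n'$ matrix with row sums $\alpha_i$ and column sums $\beta_j$. Let $\Pi$ be the set of couplings. The squared GW distance is the optimal value of
\begin{equation}\label{eq:gw}
	\begin{alignedat}{2}
	&\text{minimize} &\ \ &\sum_{i,j,k,l}\bigl((x_i-x_k)^2-(y_j-y_l)^2\bigr)^2\,\pi_{ij}\,\pi_{kl}\\
	&\text{subject to} & &\pi\in\Pi.
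	\end{alignedat}
\end{equation}
The objective is invariant under translating either set, so we may \textit{center} the input, i.e., assume $\sum_i\alpha_ix_i=\sum_j\beta_jy_j=0$. Define
\[
	L(\pi)=\sum_{i,j}x_iy_j\,\pi_{ij}
	\qquad\text{and}\qquad
	Q(\pi)=\sum_{i,j}x_i^2y_j^2\,\pi_{ij}.
\]
If $(X,Y)$ and $(X',Y')$ are drawn independently from $\pi$, centering gives
\[
	\E\bigl[(X-X')^2(Y-Y')^2\bigr]=2Q(\pi)+4L(\pi)^2+2\,\E[X^2]\,\E[Y^2].
\]
The other terms of \eqref{eq:gw} depend only on the marginals. Thus \eqref{eq:gw} is equivalent to maximizing $Q(\pi)+2L(\pi)^2$ over $\Pi$.

\subsection{Best Responses}

For $\lambda\in\R$, let
\[
	\Phi(\lambda)=\max_{\pi\in\Pi}\ \bigl(Q(\pi)+\lambda L(\pi)\bigr).
\]
We call a maximizer a \textit{best response} to $\lambda$. Finding one is a transportation problem with profit $c(x,y)=x^2y^2+\lambda xy$. The function $\Phi$ is convex and piecewise linear, and a point where its slope changes is a \textit{breakpoint}. Given a finite set $H\subseteq\R$, we call the components of $\R\setminus H$ the \textit{cells} of $H$.

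\begin{proposition}[cf.\ \cite{DLV25,ZGMS24}]\label{prop:cells}
	Suppose that the input is centered and that $H$ contains every breakpoint. Choose a point in each cell of $H$ and a best response to that point. Then one of the chosen couplings is optimal for \eqref{eq:gw}.
\end{proposition}

\begin{proof}
	Let $\pi^*$ be optimal and put $\lambda^*=4L(\pi^*)$. Since $2(L(\pi)-\lambda^*/4)^2\ge0$, every coupling satisfies
	\[
		Q(\pi)+\lambda^*L(\pi)-(\lambda^*)^2/8\ \le\ Q(\pi)+2L(\pi)^2,
	\]
	with equality for $\pi^*$. Hence every best response to $\lambda^*$ is optimal. Take a cell whose closure contains $\lambda^*$. As $\Phi$ is affine on this closure, a best response to an interior point is a best response on the whole closure.
\end{proof}

\subsection{Exchange Cycles}

We regard the points $x_i$ as \textit{rows} and the points $y_j$ as \textit{columns} of a complete bipartite graph, and we write edges as pairs $(x,y)$. Fix $\lambda$. By LP duality, there are potentials $u$ and $v$ such that $u(x)+v(y)\ge c(x,y)$ on every edge, and such that a coupling is a best response exactly when equality holds on its support. We fix such potentials and call an edge \textit{tight} if equality holds on it.

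A cycle $C$ is the union of two perfect matchings of its rows and columns. Let $L(C)$ be the sum of $xy$ over the first matching minus the same sum over the second, and define $Q(C)$ likewise with $x^2y^2$. If $L(C)\ne0$, we call $-Q(C)/L(C)$ the \textit{root} of $C$. It does not depend on which matching comes first. If all edges of $C$ are tight, the potentials cancel and
\begin{equation}\label{eq:tie}
	Q(C)+\lambda L(C)=0.
\end{equation}

The maps $(x,y)\mapsto(-x,-y)$ and $(x,y)\mapsto(y,x)$ preserve $c$. Replacing every $y$ by $-y$ has the same effect as replacing $\lambda$ by $-\lambda$. It is therefore enough to study positive $\lambda$.

\section{Structural Results}\label{sec:structure}

This section describes the cycles formed by tight edges. We fix $\lambda>0$ throughout, and the input need not be centered. The proofs are given in Appendix~\ref{app:structure}.

\subsection{Pairs of Tight Edges}

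Two edges $(x,y)$ and $(x',y')$ are \textit{concordant} if $(x-x')(y-y')>0$ and \textit{discordant} if $(x-x')(y-y')<0$. The first \textit{dominates} the second if $|x|>|x'|$ and $|y|>|y'|$. An edge $(x,y)$ is \textit{deep} if $4xy<-\lambda$, that is, if it lies in the region where $c$ is strictly submodular.

\begin{lemma}\label{lem:local}
	The tight edges have the following properties.
	\begin{enumerate}
		\item[(a)] If $(x,y)$ and $(x',y')$ are tight and discordant, then $x+x'$ and $y+y'$ are nonzero and have opposite signs. One of the two edges is deep and dominates the other.
		\item[(b)] No two deep tight edges are concordant.
		\item[(c)] Suppose that a row $x$ is tight with columns $y'<y''$, and that another row $\tilde x$ is tight with a column in $(y',y'')$. Then $|\tilde x|<|x|$, and $\tilde x$ is tight with no column outside $[y',y'']$. The same holds with rows and columns exchanged.
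	\end{enumerate}
\end{lemma}

\subsection{Cycles of Tight Edges}

Part (c) says that rows cannot interlace on the columns. This leaves only one shape for a long cycle, up to symmetry.

\begin{lemma}\label{lem:shape}
	Let $C$ be a cycle of tight edges with rows $\xi_1<\dots<\xi_\ell$ and columns $\eta_1<\dots<\eta_\ell$, where $\ell\ge3$. After possibly negating all points of both sets and relabeling, $C$ consists of
	\[
		(\xi_i,\eta_i)\quad(1\le i\le\ell),\qquad
		(\xi_i,\eta_{i+1})\quad(1\le i<\ell),\qquad
		\text{and}\qquad(\xi_\ell,\eta_1).
	\]
	Moreover, $\xi_\ell>|\xi_i|$ for $i<\ell$, and $-\eta_1>|\eta_j|$ for $j>1$.
\end{lemma}

We call $(\xi_\ell,\eta_1)$ the \textit{corner} of $C$ and the other edges its \textit{zigzag}. For $\ell=4$ the pattern is as follows, with the corner drawn as $\circ$:
\[
	\begin{array}{c|cccc}
		& \eta_1&\eta_2&\eta_3&\eta_4\\ \hline
		\xi_1&\bullet&\bullet&&\\
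		\xi_2&&\bullet&\bullet&\\
		\xi_3&&&\bullet&\bullet\\
		\xi_4&\circ&&&\bullet
	\end{array}
\]
In particular, one of the two matchings of every tight cycle is the sorted matching $\{(\xi_i,\eta_i)\}_i$. This is also true for $\ell=2$. The rearrangement inequality then gives the following fact.
\begin{equation}\label{eq:sorted}
	\text{On a tight cycle, the sorted matching has the strictly larger sum of $xy$. Hence $L(C)\ne0$.}
\end{equation}

\subsection{Staircases}

Lemma~\ref{lem:shape} still allows exponentially many cycles, since it does not say which rows and columns a cycle visits. The weights supply this information. Let $A_i=\alpha_1+\dots+\alpha_i$ and $B_j=\beta_1+\dots+\beta_j$, with $A_0=B_0=0$. For $s\in\R$, define the \textit{staircase}
\[
	\Gamma_s=\bigl\{(x_i,y_j)\ \big|\ B_{j-1}-A_i<s<B_j-A_{i-1}\bigr\}.
\]
It consists of the pairs whose quantile intervals overlap after the first is shifted by $s$.

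A staircase has no discordant pair. Indeed, if it contained $(x_i,y_j)$ and $(x_k,y_l)$ with $i<k$ and $j>l$, we would have $s>B_{j-1}-A_i\ge B_l-A_{k-1}>s$. Every cycle has a discordant pair, because its two matchings cannot both be sorted. Thus $\Gamma_s$ is a forest.

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:staircase}
	Let $\pi$ be a best response to $\lambda$. Let $C$ be a cycle of length at least six in $\supp\pi$ that has no chord in $\supp\pi$. Then there is an $s\in\R$ such that all but at most two edges of $C$ belong to $\Gamma_s$.
\end{lemma}

The exceptions are the corner and at most one deep edge of the zigzag. The support may be complicated outside the cycle, but it affects the other edges of the cycle only through one number, the net mass $s$ carried past the cycle.

\section{Polynomial-time Algorithm for Arbitrary Weights}\label{sec:general}

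We now list the possible breakpoints. Sort the distinct values $B_j-A_i$ for $0\le i\le n$ and $0\le j\le n'$, and let $S$ be the set of midpoints of consecutive values. Then $|S|=O(nn')$. The inequalities that define $\Gamma_s$ are strict, so every staircase is contained in $\Gamma_s$ for some $s\in S$.

A \textit{candidate} is a cycle of length four, or a cycle of $\Gamma_s\cup\{e,f\}$ for some $s\in S$ and some edges $e$ and $f$. A forest with two additional edges has at most three cycles, so there are $O((nn')^3)$ candidates. Their roots play the role of the exchange hyperplanes in \cite{FS22}. Algorithm~\ref{alg:general} gives the whole procedure.

\begin{algorithm}[tb]
\caption{Algorithm for the GW problem on the line}
\label{alg:general}
\textbf{Input}: points $(x_i)$ and $(y_j)$, weights $(\alpha_i)$ and $(\beta_j)$.\\
\textbf{Output}: an optimal coupling.\par
\begin{algorithmic}[1]
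\STATE Center both point sets.
\STATE Let $H^+$ be the set of positive roots of the candidates.
\STATE Let $H^-$ be the corresponding set for the instance with every $y_j$ replaced by $-y_j$.
\STATE $H\gets H^+\cup\{0\}\cup\{-\lambda\mid\lambda\in H^-\}$.
\FOR{each cell of $H$}
	\STATE Choose a point $\lambda$ of the cell and compute a best response to $\lambda$.
\ENDFOR
\STATE \textbf{return} the computed coupling with the largest value of $Q+2L^2$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
	The set $H$ in Algorithm~\ref{alg:general} has size $O((nn')^3)$ and contains every breakpoint of $\Phi$. The algorithm returns an optimal solution of \eqref{eq:gw} in $O(N^9\log N)$ time, where $N=n+n'$, and it is strongly polynomial.
\end{theorem}

\begin{proof}
	We have already counted the candidates. By symmetry, it is enough to show that every positive breakpoint $\lambda$ lies in $H^+$.

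	There are two distinct best responses to $\lambda$. Their difference is nonzero and has zero row and column sums, so its support contains a cycle. Their average $\pi$ is therefore a best response whose support contains a cycle. Let $C$ be a shortest cycle in $\supp\pi$. Its edges are tight, so \eqref{eq:tie} and \eqref{eq:sorted} show that $\lambda$ is its root. If $C$ has length four, it is a candidate by definition. Otherwise $C$ has no chord in $\supp\pi$, and it is a candidate by Lemma~\ref{lem:staircase}. Hence $\lambda\in H^+$, and Proposition~\ref{prop:cells} shows that the output is optimal.

	Each candidate and its root can be computed in $O(N)$ time. Orlin's strongly polynomial algorithm \cite{Orl93} solves an uncapacitated minimum-cost flow problem with $N$ nodes and $M$ arcs in $O(N\log N\,(M+N\log N))$ time. Thus each of the $O(N^6)$ cells takes $O(N^3\log N)$ time. For the bounded cells we use midpoints, and for the two unbounded cells we use $\min H-1$ and $\max H+1$. If the input is rational, all these numbers have polynomial bit length.
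\end{proof}

\begin{remark}\label{rem:es}
	The candidates need not be listed in practice. The method of Eisner and Severance \cite{ES76} recovers a convex piecewise linear function with $K$ breakpoints from its first and last pieces, using $O(K+1)$ queries that each return a supporting line at a chosen point. The first and last pieces of $\Phi$ come from the decreasing and the increasing coupling. Thus $O(K+1)$ transportation problems give a best response for every piece. We do not know whether the bound $K=O((nn')^3)$ is tight.
\end{remark}

\section{Faster Algorithm for Equal Weights}\label{sec:equal}

We now assume that each side has $n$ points of weight $1/n$, and we allow repeated points. This is the setting of \cite{VFTCC19,BHS23}. The vertices of $\Pi$ are scaled permutation matrices, so every $\lambda$ has a best response that is a permutation. By Proposition~\ref{prop:cells}, some permutation is optimal for \eqref{eq:gw}.

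In this case Lemma~\ref{lem:shape} alone gives a better bound. At a positive breakpoint, the best response sorts some of its pairs and leaves the others unchanged, so it can only move toward the increasing matching.

\begin{theorem}\label{thm:equal}
	For $n$ equally weighted points on each side, $\Phi$ has at most $\binom n2$ positive breakpoints and at most $n(n-1)+1$ breakpoints in total. An optimal permutation for \eqref{eq:gw} can be computed in $O(n^5)$ time.
\end{theorem}

The quadratic order of this bound cannot be improved.

\begin{proposition}\label{prop:tight}
	For every $n\ge5$, there is a centered instance with $n+1$ equally weighted points on each side for which $\Phi$ has at least $\binom n2$ positive breakpoints.
\end{proposition}

Both statements are proved in Appendix~\ref{app:equal}.

\appendix

\section{Omitted Details of Structural Results}\label{app:structure}

\subsection{Proof for Pairs of Tight Edges}

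\begin{proof}[Proof of Lemma~\ref{lem:local}]
	For tight edges $(x,y)$ and $(x',y')$, the dual inequalities give
	\begin{equation}\label{eq:pair}
	\begin{aligned}
		0&\le c(x,y)+c(x',y')-c(x,y')-c(x',y)\\
		&=(x-x')(y-y')\bigl((x+x')(y+y')+\lambda\bigr).
	\end{aligned}
	\end{equation}

	(a) For a discordant pair, \eqref{eq:pair} gives $(x+x')(y+y')\le-\lambda<0$. Say $x>x'$ and $y<y'$. If $x+x'>0>y+y'$, then $x>|x'|$ and $-y>|y'|$. So $(x,y)$ dominates $(x',y')$, and
	\[
		-4xy>|x+x'|\,|y+y'|\ge\lambda .
	\]
	If $x+x'<0<y+y'$, the same argument applies to $(x',y')$.

	(b) A deep edge has $x>0>y$ or $x<0<y$. Two edges with different sign patterns are discordant. For two deep edges with the same sign pattern, the AM--GM inequality gives
	\[
		(x+x')(y+y')=-(|x|+|x'|)(|y|+|y'|)\le-4\sqrt{|xy|\,|x'y'|}<-\lambda.
	\]
	By \eqref{eq:pair}, they are not concordant.

	(c) Consider the polynomial
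	\[
		g(t)=(x^2-\tilde x^2)\,t^2+\lambda(x-\tilde x)\,t-u(x)+u(\tilde x).
	\]
	It is nonconstant because $\lambda(x-\tilde x)\ne0$. It is nonnegative at columns that are tight with $x$ and nonpositive at columns that are tight with $\tilde x$. Thus $g(y')\ge0$, $g(y'')\ge0$, and $g(\tilde y)\le0$ for some $\tilde y\in(y',y'')$. This is impossible if $g$ is strictly concave or affine and nonconstant. Hence $g$ is strictly convex, which means $|\tilde x|<|x|$. Strict convexity also gives $g>0$ outside $[y',y'']$, so $\tilde x$ is tight with no column there. The statement for columns follows from the symmetry of $c$.
\end{proof}

\subsection{Proof for Cycles of Tight Edges}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
	Each row of $C$ joins two columns. Suppose that some row joins $\eta_a$ and $\eta_b$, where $b>a+1$ and $(a,b)\ne(1,\ell)$. Deleting this row and these two columns from $C$ leaves a path through all the other columns. Among them are a column in $(\eta_a,\eta_b)$ and a column outside $[\eta_a,\eta_b]$. Some row of the path therefore joins a column of the first kind to one of the second kind, which contradicts Lemma~\ref{lem:local}(c).

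	Since $\ell\ge3$, distinct rows join distinct pairs of columns. Hence the $\ell$ rows join exactly the pairs $\{\eta_j,\eta_{j+1}\}$ for $j<\ell$ and the pair $\{\eta_1,\eta_\ell\}$. In the same way, the columns join exactly the pairs $\{\xi_i,\xi_{i+1}\}$ for $i<\ell$ and the pair $\{\xi_1,\xi_\ell\}$.

	Let $\xi^*$ be the row that joins $\eta_1$ and $\eta_\ell$. Every other row of $C$ is tight with a column in $(\eta_1,\eta_\ell)$. By Lemma~\ref{lem:local}(c), $\xi^*$ has strictly the largest absolute value among the rows of $C$. After negating both sets if necessary, we have $\xi^*=\xi_\ell>|\xi_i|$ for all $i<\ell$.

	Likewise, the column $\eta^*$ that joins $\xi_1$ and $\xi_\ell$ has strictly the largest absolute value among the columns, so it is $\eta_1$ or $\eta_\ell$. If it were $\eta_\ell$, the tight edges $(\xi_1,\eta_\ell)$ and $(\xi_\ell,\eta_1)$ would be discordant with $\xi_1+\xi_\ell>0$ and $\eta_1+\eta_\ell>0$. This contradicts Lemma~\ref{lem:local}(a). Hence $\eta^*=\eta_1$, and $-\eta_1>|\eta_j|$ for all $j>1$.

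	We now follow $C$ from the edge $(\xi_1,\eta_1)$. The pair $\{\eta_1,\eta_\ell\}$ is used by $\xi_\ell$, so row $\xi_1$ joins $\eta_1$ and $\eta_2$. The pair $\{\xi_1,\xi_\ell\}$ is used by $\eta_1$, so column $\eta_2$ joins $\xi_1$ and $\xi_2$. At each later step only one unused pair is available, and we obtain the stated edges.
\end{proof}

\subsection{Proof for Staircases}

\begin{proof}[Proof of Lemma~\ref{lem:staircase}]
	Negating both sets turns $\Gamma_s$ into $\Gamma_{-s}$, so we may assume that $C$ has the form given in Lemma~\ref{lem:shape}. No two edges of the zigzag are discordant. Define two sets of edges,
	\[
		O^+=\{(x,y)\mid x\ge\xi_\ell,\ y\le\eta_1\}
		\qquad\text{and}\qquad
		O^-=\{(x,y)\mid x\le\xi_1,\ y\ge\eta_\ell\},
	\]
	and put $s=\pi(O^+)-\pi(O^-)$. Neither set contains an edge of the zigzag. We show that at most one edge of the zigzag is deep, and that all its other edges belong to $\Gamma_s$.

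	\paragraph{Deep edges.}
	The edges $(\xi_i,\eta_i)$ are pairwise concordant, so at most one of them is deep by Lemma~\ref{lem:local}(b). The same holds for the edges $(\xi_j,\eta_{j+1})$. Suppose that $(\xi_i,\eta_i)$ and $(\xi_j,\eta_{j+1})$ are both deep. They are not discordant, so they have the same sign pattern.
	\begin{itemize}
		\item If $\xi_j>0>\eta_{j+1}$, then $(\xi_j,\eta_j)$ and $(\xi_{j+1},\eta_{j+1})$ are deep as well.
		\item If $\xi_i<0<\eta_i$, then $1<i<\ell$ because $\eta_1<0<\xi_\ell$. In this case $(\xi_{i-1},\eta_i)$ and $(\xi_i,\eta_{i+1})$ are deep as well.
	\end{itemize}
	Either case gives two concordant deep tight edges, a contradiction. Hence the zigzag has at most one deep edge.

	\paragraph{Discordant edges.}
	Fix an edge $z=(\xi,\eta)$ of the zigzag that is not deep. Let $e=(x,y)\in\supp\pi$ be discordant with $z$. By Lemma~\ref{lem:local}(a), $e$ dominates $z$. Thus one of the following holds:
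	\[
		\text{(I)}\quad x>|\xi|\ \text{ and }\ y<-|\eta|,
		\qquad\qquad
		\text{(II)}\quad x<-|\xi|\ \text{ and }\ y>|\eta|.
	\]
	We show that $e\in O^+$ in case (I) and $e\in O^-$ in case (II). We begin with the following claim.
	\begin{equation}\label{eq:claim}
		\text{If $\eta_1<y<\eta_\ell$, then $y$ is a column of $C$ and $\xi_1\le x\le\xi_\ell$.}
	\end{equation}

	Suppose first that $\eta_i<y<\eta_{i+1}$ for some $i$. The row $\xi_i$ is tight with both $\eta_i$ and $\eta_{i+1}$.
	\begin{itemize}
		\item In case (I), we have $\eta_{i+1}\le\eta$, and hence $\xi_i\le\xi<x$. Lemma~\ref{lem:local}(c) gives $|x|<|\xi_i|$, so $x+\xi_i<0$. Also $y+\eta_{i+1}\le y+\eta<0$. The edges $e$ and $(\xi_i,\eta_{i+1})$ are discordant, and both sums are negative.
		\item In case (II), we have $\eta_i\ge\eta$, and hence $\xi_i\ge\xi>x$. Lemma~\ref{lem:local}(c) gives $|x|<|\xi_i|$, so $x+\xi_i>0$. Also $y+\eta_i\ge y+\eta>0$. The edges $e$ and $(\xi_i,\eta_i)$ are discordant, and both sums are positive.
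	\end{itemize}
	Both cases contradict Lemma~\ref{lem:local}(a). Therefore $y=\eta_j$ for some $1<j<\ell$.

	The column $\eta_j$ is tight with the rows $x$ and $\xi_j$. If $x\notin[\xi_1,\xi_\ell]$, then $\xi_1$ or $\xi_\ell$ lies strictly between $x$ and $\xi_j$. Both $\xi_1$ and $\xi_\ell$ are tight with $\eta_1$, so Lemma~\ref{lem:local}(c) would give $|\eta_1|<|\eta_j|$, contrary to Lemma~\ref{lem:shape}. This proves \eqref{eq:claim}.

	The map $(x,y)\mapsto(-y,-x)$ preserves $c$, discordance, domination, and the form of $C$ in Lemma~\ref{lem:shape}. Applying \eqref{eq:claim} after this map shows that if $\xi_1<x<\xi_\ell$, then $x$ is a row of $C$ and $\eta_1\le y\le\eta_\ell$.

	Now suppose that $\xi_1<x<\xi_\ell$ or $\eta_1<y<\eta_\ell$. The two statements together show that both ends of $e$ lie on $C$. Since $C$ has no chord in $\supp\pi$, the edge $e$ belongs to $C$. It is not the corner, by our supposition, and it is not in the zigzag, because it is discordant with $z$. This is a contradiction.

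	Hence $x\notin(\xi_1,\xi_\ell)$ and $y\notin(\eta_1,\eta_\ell)$. In case (I) we have $x>\xi\ge\xi_1$ and $y<\eta\le\eta_\ell$, so $e\in O^+$. In case (II) we have $x<\xi\le\xi_\ell$ and $y>\eta\ge\eta_1$, so $e\in O^-$.

	\paragraph{Mass balance.}
	Write $z=(x_a,y_b)$. The marginal constraints give
	\[
		B_b-A_{a-1}=\pi\bigl(\{x\ge x_a,\ y\le y_b\}\bigr)-\pi\bigl(\{x<x_a,\ y>y_b\}\bigr).
	\]
	The first set contains $z$ and all of $O^+$. By the previous step, the part of the second set that lies in $\supp\pi$ is contained in $O^-$. Since $z\in\supp\pi$, we obtain
	\[
		B_b-A_{a-1}\ \ge\ \pi(\{z\})+\pi(O^+)-\pi(O^-)\ >\ s.
	\]
	In the same way,
	\begin{align*}
		A_a-B_{b-1}&=\pi\bigl(\{x\le x_a,\ y\ge y_b\}\bigr)-\pi\bigl(\{x>x_a,\ y<y_b\}\bigr)\\
		&\ge\pi(\{z\})+\pi(O^-)-\pi(O^+)\ >\ -s.
	\end{align*}
	Thus $z\in\Gamma_s$. Only the corner and at most one deep edge of the zigzag can lie outside $\Gamma_s$.
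\end{proof}

\section{Omitted Details of Faster Algorithm for Equal Weights}\label{app:equal}

\subsection{Proof of the Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
	We bound the number of positive breakpoints without assuming that the input is centered. Suppose first that the points on each side are distinct. For each linear piece of $\Phi$, fix a permutation that is a best response on that piece.

	Let $\lambda>0$ be a breakpoint, and let $\sigma$ and $\tau$ be the permutations fixed for the pieces to its left and right. Both are best responses to $\lambda$, so their symmetric difference is a nonempty union of vertex-disjoint tight cycles. Switching $\sigma$ along any one of these cycles gives another best response to $\lambda$. The value $L(\sigma)$ is the left derivative of $\Phi$ at $\lambda$, so it is the smallest value of $L$ among these best responses. The switch therefore cannot decrease $L$. By \eqref{eq:sorted}, $\tau$ uses the sorted matching on every one of the cycles.

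	Sorting a permutation on a set of positions can be done by repeatedly swapping an inverted pair in that set. Each such swap strictly decreases the total number of inversions. Hence $\tau$ has fewer inversions than $\sigma$, and there are at most $\binom n2$ positive breakpoints.

	Now allow repeated points, and suppose that there are $K$ positive breakpoints. Choose $K+1$ positive parameters in the interiors of distinct pieces. At each of them all optimal permutations have the same value of $L$, and these $K+1$ values are distinct. Perturb the points so that they become distinct. If the perturbation is small enough, no new permutation becomes optimal at any chosen parameter, and the values of $L$ at different chosen parameters remain different. The perturbed instance thus has at least $K$ positive breakpoints, so $K\le\binom n2$.

	The same bound holds for negative breakpoints by symmetry. Counting $\lambda=0$, there are at most $n(n-1)+1$ breakpoints. We center the input and apply the method of Remark~\ref{rem:es}. It finds a permutation for every piece of $\Phi$ by solving $O(n^2)$ assignment problems, each in $O(n^3)$ time by the Hungarian method. By Proposition~\ref{prop:cells}, the best of these permutations is optimal.
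\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
	Choose $x_1<\dots<x_n$ in $[1,2]$ so that the $\binom n2$ sums $x_i+x_k$ with $i<k$ are distinct. Let $y_j=j-Y$ for $1\le j\le n$, where $Y$ is large. Add the points $x_0=-\sum_{i\ge1}x_i$ and $y_0=-\sum_{j\ge1}y_j$, which center the instance. We consider parameters $\lambda=2Yt$ with $0<t<5$.

	Every optimal permutation matches $x_0$ with $y_0$. Otherwise it would contain concordant edges $(x_0,y_j)$ and $(x_i,y_0)$ with $i,j\ge1$, and \eqref{eq:pair} would give $(x_0+x_i)(y_0+y_j)\ge-\lambda>-10Y$. However, for $n\ge5$ and large $Y$,
	\[
		(x_0+x_i)(y_0+y_j)\le-(n-1)^2(Y-n)<-10Y.
	\]

	For a permutation $\sigma$ of the remaining points, the total profit is, up to a term independent of $\sigma$,
	\[
		2Y\sum_{i=1}^n\sigma(i)\,(tx_i-x_i^2)+\sum_{i=1}^n\sigma(i)^2x_i^2.
	\]
	The numbers $tx_i-x_i^2$ and $tx_k-x_k^2$ change order exactly at $t=x_i+x_k$. These values split $(0,5)$ into $\binom n2+1$ open intervals, and we fix one $t$ in each. For large $Y$, the unique optimal permutation at each fixed $t$ ranks the rows by $tx_i-x_i^2$. These permutations are all different. Each is the unique best response at its parameter, so they belong to different pieces of $\Phi$. Hence $\Phi$ has at least $\binom n2$ positive breakpoints.
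\end{proof}

\end{document}
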